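\documentclass[twocolumn, 10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\FB}{\mathcal{F}_{\mathrm{Bethe}}}
\newcommand{\ZB}{Z_{\mathrm{Bethe}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Loop Calculus for Non-Binary Alphabets using Point Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loop calculus writes the ratio of a partition function to its Bethe approximation as a finite sum over generalized loops.
For arbitrary finite alphabets, Mori expressed the weights in this sum through the natural and expectation parameters of the pseudo-marginals.
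This paper gives a short proof of Mori's theorem in full generality, starting from the definition of the Bethe free energy.
The proof takes one derivative in the direction of a point mass, expands a point mass in a basis, and multiplies out a product.
It uses no messages, Lagrange multipliers or duality of connections.
\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{any} questions in statistical physics, coding and inference ask for the partition function $Z(G)$ of a graphical model $G$.
Since its exact evaluation is intractable in general, $Z(G)$ is often replaced by the Bethe approximation $\ZB(b)$ at a stationary point $b$ of the Bethe free energy~\cite{yedidia}.
For binary variables, Chertkov and Chernyak~\cite{cc} found the exact correction
\begin{equation}
Z(G)=\ZB(b)\sum_{E'\subseteq E}\mathcal{K}_G(E')
\label{eq:LC}
\end{equation}
where $E$ is the edge set, the empty set has weight one, and only generalized loops have non-zero weight.
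They later treated larger alphabets by a recursion~\cite{tower}.
Mori~\cite[Theorem 12]{mori} obtained explicit weights for every finite alphabet, in terms of tangent vectors of exponential families (see also~\cite{moritanaka}).
That theorem is the subject of this paper.

Several derivations of loop series are known.
Mori's proof, like the later treatments in~\cite{morigpt}, \cite{cao}, is based on a holographic transformation~\cite{forney}.
In the binary case, Sudderth, Wainwright and Willsky~\cite{sudderth} and Watanabe and Fukumizu~\cite{wf09} start instead from the reparameterization property of belief propagation (BP)~\cite{wjw}.
For general alphabets, Xiao and Zhou~\cite{xiao} write the equality constraint on each edge as one plus a remainder and multiply out.
The same step appears, with projectors, in recent work on tensor networks~\cite{evenbly}, \cite{midha}.
Their argument is short, but it is phrased in terms of BP messages and does not give Mori's form of the weights.
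The shortest route from it to Mori's theorem that we know of can be assembled from Section III and Appendices B and C of~\cite{mori}, and has four steps.
\begin{enumerate}
\item Lagrange multipliers turn the stationary point into a fixed point of BP.
\item The Bethe free energy is evaluated in terms of the normalizing constants of the messages.
\item The product over the edges is expanded.
\item The remainder on an edge is identified with a sum of products of tangent vectors, by proving that the two coordinate systems are dual and exchanging a left inverse for a right inverse.
\end{enumerate}

In this paper only the third step is kept, and it is due to Xiao and Zhou.
The first two are replaced by a single derivative of the Bethe free energy toward a point mass, which gives the reparameterization together with its constant.
The fourth is replaced by the expansion of a point mass in the basis formed by the sufficient statistic.
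The two resulting identities, Lemmas~\ref{lem:repara} and~\ref{lem:delta}, are known.
The contribution is their direct proofs, which make the whole argument a few lines of calculus and linear algebra with no appeal to an outside result.
Zero values of the factors and a different sufficient statistic on every edge are allowed, as in~\cite{mori}.

The remaining sections are arranged as follows.
Section~\ref{sec:pre} fixes the notation.
Section~\ref{sec:bethe} defines the Bethe approximation and proves the first identity.
Section~\ref{sec:loop} proves the second identity and the theorem, and then extends the theorem to marginal distributions.
Section~\ref{sec:color} gives an example.
The Appendix, which is not needed for the proof, compares the expansion with earlier ones.

\section{Factor graph and exponential family}\label{sec:pre}
A factor graph $G$ has finite sets $V$ of variable nodes and $F$ of factor nodes, joined by edges $E\subseteq V\times F$.
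We write $\partial i$ and $\partial a$ for the sets of neighbors of $i\in V$ and $a\in F$, and put $d_i:=|\partial i|$.
The alphabet is $\mathcal{X}=\{0,1,\dotsc,q-1\}$, and $\mathcal{X}^*:=\mathcal{X}\setminus\{0\}$.
Given functions $h_i\colon\mathcal{X}\to\mathbb{R}_{>0}$ and $f_a\colon\mathcal{X}^{\partial a}\to\mathbb{R}_{\ge0}$, the weight of $\bm{x}\in\mathcal{X}^V$ and the partition function are
\begin{equation*}
w(\bm{x}):=\prod_{a\in F}f_a(\bm{x}_{\partial a})\prod_{i\in V}h_i(x_i),\qquad
Z(G):=\sum_{\bm{x}}w(\bm{x}).
\end{equation*}
The supports of $f_a$ and $w$ are called $\mathcal{S}_a$ and $\mathcal{S}$, respectively.
A set $E'\subseteq E$ is a \emph{generalized loop} if no node lies on exactly one edge of $E'$.
We write $\langle\cdot\rangle_p$ for the average under $p$, and $\delta(x,z)$ for the Kronecker delta.

A \emph{sufficient statistic} is a family $\bm{t}=(t_y)_{y\in\mathcal{X}^*}$ of real functions on $\mathcal{X}$ which, together with the constant $1$, is a basis of $\mathbb{R}^{\mathcal{X}}$.
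It gives two coordinate systems for the positive distributions $p$ on $\mathcal{X}$.
The \emph{expectation parameter} is $\eta_y:=\langle t_y\rangle_p$.
The \emph{natural parameter} $\bm{\theta}$ is defined by
\begin{equation*}
\log p(x)=\sum_{y\in\mathcal{X}^*}\theta_yt_y(x)-\log\sum_{z\in\mathcal{X}}\exp\sum_{y\in\mathcal{X}^*}\theta_yt_y(z).
\end{equation*}
Differentiating this definition gives
\begin{equation}
\frac{\partial\log p(x)}{\partial\theta_y}=t_y(x)-\eta_y.
\label{eq:score}
\end{equation}

\section{Bethe approximation and its stationary points}\label{sec:bethe}
\begin{definition}[Pseudo-marginals]
The polytope $\mathcal{L}(G)$ consists of the families $b=((b_i)_{i\in V},(b_a)_{a\in F})$ in which $b_i$ is a distribution on $\mathcal{X}$, $b_a$ is a distribution on $\mathcal{S}_a$, and the marginal of $b_a$ at $i$ is $b_i$ for every $(i,a)\in E$.
We extend $b_a$ by zero outside $\mathcal{S}_a$.
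The point $b$ is \emph{interior} if every $b_i$ is positive on $\mathcal{X}$ and every $b_a$ is positive on $\mathcal{S}_a$.
\end{definition}

\begin{definition}[Bethe approximation]
For $b\in\mathcal{L}(G)$, the Bethe free energy is
\begin{equation*}
\FB(b):=\sum_{a\in F}\Bigl\langle\log\frac{b_a}{f_a}\Bigr\rangle_{b_a}
-\sum_{i\in V}\bigl\langle\log(h_ib_i^{d_i-1})\bigr\rangle_{b_i}
\end{equation*}
and the Bethe approximation is $\ZB(b):=e^{-\FB(b)}$.
An interior point $b$ is \emph{stationary} if
\begin{equation*}
D_b(b'):=\frac{\mathrm{d}}{\mathrm{d}\epsilon}\FB\bigl(b+\epsilon(b'-b)\bigr)\Big|_{\epsilon=0}
\end{equation*}
vanishes for all $b'\in\mathcal{L}(G)$.
The set of interior stationary points is $\mathrm{IS}(\FB)$.
\end{definition}

Near an interior point, $\mathcal{L}(G)$ is defined by linear equations.
Hence this is the same notion as the stationarity of the Lagrangian used in~\cite{yedidia}, \cite{mori}.

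\begin{lemma}[Reparameterization]\label{lem:repara}
If $b\in\mathrm{IS}(\FB)$, then for every $\bm{x}\in\mathcal{X}^V$,
\begin{equation}
w(\bm{x})=\ZB(b)\prod_{a\in F}b_a(\bm{x}_{\partial a})\prod_{i\in V}b_i(x_i)^{1-d_i}.
\label{eq:repara}
\end{equation}
\end{lemma}
\begin{IEEEproof}
If $\bm{x}\notin\mathcal{S}$, both sides are zero, so let $\bm{x}\in\mathcal{S}$.
The derivative of $\sum_zp(z)\log p(z)$ toward another distribution $p'$ is $\sum_z(p'(z)-p(z))\log p(z)$, because $p'-p$ sums to zero.
The logarithms in $\FB$ can therefore be held fixed when we differentiate:
\begin{align}
D_b(b')&=\sum_{a\in F}\Bigl\langle\log\frac{b_a}{f_a}\Bigr\rangle_{b'_a}
-\sum_{i\in V}\bigl\langle\log(h_ib_i^{d_i-1})\bigr\rangle_{b'_i}\nonumber\\
&\quad-\FB(b).
\label{eq:deriv}
\end{align}
Take for $b'$ the point $\delta^{\bm{x}}\in\mathcal{L}(G)$ made of the point masses at $x_i$ and $\bm{x}_{\partial a}$.
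The averages become values at $\bm{x}$, so
\begin{equation}
D_b(\delta^{\bm{x}})=\log\frac{\ZB(b)\prod_{a}b_a(\bm{x}_{\partial a})\prod_{i}b_i(x_i)^{1-d_i}}{w(\bm{x})}.
\label{eq:point}
\end{equation}
The left-hand side is zero by stationarity.
\end{IEEEproof}

The identity~\eqref{eq:repara} goes back to~\cite{wjw}.
It is derived from messages in~\cite{wf09}, \cite{mori}.
Up to its constant, it is related to stationarity in exponential-family coordinates in~\cite[proof of Theorem 4]{wf11}.
Differentiation toward a point mass is the device behind the influence function in statistics~\cite{hampel}.

\section{Loop calculus for finite alphabets}\label{sec:loop}
\subsection{Expansion of the equality constraint}
\begin{lemma}\label{lem:delta}
For any sufficient statistic, any positive distribution $p$ on $\mathcal{X}$ and any $x,z\in\mathcal{X}$,
\begin{equation}
\frac{\delta(x,z)}{p(x)}=1+\sum_{y\in\mathcal{X}^*}\frac{\partial\log p(x)}{\partial\eta_y}\,\frac{\partial\log p(z)}{\partial\theta_y}.
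\label{eq:delta}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $x$.
Expand $\delta(x,\cdot)$ in the basis, and then average over $z$ under $p$:
\begin{equation}
\delta(x,z)=c_0+\sum_{y\in\mathcal{X}^*}c_yt_y(z),\quad
p(x)=c_0+\sum_{y\in\mathcal{X}^*}c_y\eta_y.
\label{eq:basis}
\end{equation}
The coefficients do not depend on $p$, so the second equation shows that $c_y=\partial p(x)/\partial\eta_y$.
Subtract the second equation from the first, divide by $p(x)$, and use~\eqref{eq:score}.
\end{IEEEproof}

The identity~\eqref{eq:delta} is obtained in~\cite[Appendix C]{mori} from the duality of $\bm{\theta}$ and $\bm{\eta}$.
The proof above uses only the familiar fact that $p$ is affine in $\bm{\eta}$~\cite{amari}.

\subsection{Loop calculus for the partition function}
Choose an arbitrary sufficient statistic $\bm{t}^{i,a}$ for every edge $(i,a)$.
Let $\bm{\theta}^{i,a}$ and $\bm{\eta}^{i,a}$ be the corresponding parameters of $b_i$, and abbreviate
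\begin{equation*}
A^{i,a}_y(x):=\frac{\partial\log b_i(x)}{\partial\eta^{i,a}_y},\qquad
B^{i,a}_y(x):=\frac{\partial\log b_i(x)}{\partial\theta^{i,a}_y}.
\end{equation*}

\begin{theorem}[Mori~\cite{mori}]\label{thm:main}
For every $b\in\mathrm{IS}(\FB)$, the equality~\eqref{eq:LC} holds with
\begin{align}
\mathcal{K}_G(E')&:=\sum_{\bm{y}\in(\mathcal{X}^*)^{E'}}
\prod_{a\in F}\Biggl\langle\prod_{i:(i,a)\in E'}B^{i,a}_{y_{i,a}}(X_i)\Biggr\rangle_{b_a}\nonumber\\
&\qquad\cdot\prod_{i\in V}\Biggl\langle\prod_{a:(i,a)\in E'}A^{i,a}_{y_{i,a}}(X_i)\Biggr\rangle_{b_i}.
\label{eq:weight}
\end{align}
Moreover, $\mathcal{K}_G(\varnothing)=1$, and $\mathcal{K}_G(E')=0$ unless $E'$ is a generalized loop.
\end{theorem}
\begin{IEEEproof}
Draw $X_i$ from $b_i$ for each $i\in V$ and $\bm{X}^a=(X^a_i)_{i\in\partial a}$ from $b_a$ for each $a\in F$, all independently.
The event that $X_i=x_i$ and $\bm{X}^a=\bm{x}_{\partial a}$ for all $i$ and $a$ has probability $\prod_ib_i(x_i)\prod_ab_a(\bm{x}_{\partial a})$.
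Summing Lemma~\ref{lem:repara} over $\bm{x}$ thus gives the first equality below, and Lemma~\ref{lem:delta} gives the second:
\begin{align}
\frac{Z(G)}{\ZB(b)}
&=\mathbb{E}\prod_{(i,a)\in E}\frac{\delta(X_i,X^a_i)}{b_i(X_i)}\nonumber\\
&=\mathbb{E}\prod_{(i,a)\in E}\Biggl(1+\sum_{y\in\mathcal{X}^*}A^{i,a}_y(X_i)B^{i,a}_y(X^a_i)\Biggr)\nonumber\\
&=\sum_{E'\subseteq E}\;\sum_{\bm{y}\in(\mathcal{X}^*)^{E'}}\mathbb{E}\prod_{(i,a)\in E'}A^{i,a}_{y_{i,a}}(X_i)B^{i,a}_{y_{i,a}}(X^a_i).
\label{eq:main}
\end{align}
By independence, the last expectation splits into one factor per node, and is the summand of~\eqref{eq:weight}.
This proves~\eqref{eq:LC}.

For $E'=\varnothing$, all products inside the averages are empty and the weight is one.
If $(i,a)$ is the only edge of $E'$ at $i$, the factor of $i$ is $\langle A^{i,a}_y\rangle_{b_i}=\partial\bigl(\sum_xb_i(x)\bigr)/\partial\eta^{i,a}_y=0$.
If it is the only edge of $E'$ at $a$, the factor of $a$ is $\langle t^{i,a}_y(X_i)\rangle_{b_a}-\eta^{i,a}_y=0$, since the marginal of $b_a$ at $i$ is $b_i$.
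\end{IEEEproof}

This completes the proof of the main result.
The other properties of the weights given in~\cite[Section IV-C]{mori} can be read off from the same lines.

\begin{corollary}\label{cor:weight}
Each weight is independent of the sufficient statistics, since
\begin{equation}
\mathcal{K}_G(E')=\mathbb{E}\prod_{(i,a)\in E'}\left(\frac{\delta(X_i,X^a_i)}{b_i(X_i)}-1\right).
\label{eq:free}
\end{equation}
If the components of each $\bm{t}^{i,a}$ are uncorrelated under $b_i$, then both $A^{i,a}_y$ and $B^{i,a}_y$ in~\eqref{eq:weight} may be replaced by
\begin{equation*}
\bigl(t^{i,a}_y-\eta^{i,a}_y\bigr)\big/\sqrt{\Var_{b_i}[t^{i,a}_y]}.
\end{equation*}
\end{corollary}
\begin{IEEEproof}
Summing over $\bm{y}$ in~\eqref{eq:main} and using Lemma~\ref{lem:delta} gives~\eqref{eq:free}.
For the second claim, fix an edge and drop its superscript.
Multiply~\eqref{eq:delta} for $p=b_i$ by $b_i(z)B_v(z)$ and sum over $z$.
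The result is $B_v(x)=\sum_yA_y(x)\Cov_{b_i}[t_y,t_v]$, so $A_y=B_y/\Var_{b_i}[t_y]$ in the uncorrelated case.
Finally, the variance can be shared equally between the two ends of the edge.
\end{IEEEproof}
For $q=2$ and $t_1(x)=x$, this is the binary formula of~\cite{cc}.

\begin{remark}
Stationarity was used only to set~\eqref{eq:point} to zero.
At an arbitrary interior point $b$, the same proof gives
\begin{equation*}
\ZB(b)\sum_{E'\subseteq E}\mathcal{K}_G(E')=\sum_{\bm{x}\in\mathcal{S}}w(\bm{x})\,e^{D_b(\delta^{\bm{x}})}.
\end{equation*}
In particular, if $|D_b(\delta^{\bm{x}})|\le\kappa$ for all $\bm{x}\in\mathcal{S}$, then the left-hand side lies between $e^{-\kappa}Z(G)$ and $e^{\kappa}Z(G)$.
\end{remark}

\subsection{Loop calculus for marginal distributions}
For $C\subseteq V$, let $F_C:=\{a\in F\mid\partial a\subseteq C\}$, and let $E_C$ be the set of edges at the nodes of $F_C$.
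Put
\begin{equation*}
b_C(\bm{x}_C):=\prod_{i\in C}b_i(x_i)\prod_{a\in F_C}\frac{b_a(\bm{x}_{\partial a})}{\prod_{i\in\partial a}b_i(x_i)}.
\end{equation*}
We write $\langle\cdot\rangle_{b_C}$ for the sum weighted by $b_C$, which need not be normalized.

\begin{corollary}[{\cite[Section IV-D]{mori}}]
For $b\in\mathrm{IS}(\FB)$ and $g\colon\mathcal{X}^C\to\mathbb{C}$,
\begin{equation*}
\sum_{\bm{x}}g(\bm{x}_C)w(\bm{x})=\ZB(b)\sum_{E'\subseteq E\setminus E_C}\mathcal{K}^g_G(E')
\end{equation*}
where $\mathcal{K}^g_G(E')$ is~\eqref{eq:weight} with the factors of the nodes $i\in C$ replaced by the single factor
\begin{equation*}
\Biggl\langle g(\bm{X}_C)\prod_{(i,a)\in E',\,i\in C}A^{i,a}_{y_{i,a}}(X_i)\Biggr\rangle_{b_C}.
\end{equation*}
\end{corollary}
\begin{IEEEproof}
Let $\tilde{g}:=g\,b_C/\prod_{i\in C}b_i$.
By Lemma~\ref{lem:repara}, the left-hand side divided by $\ZB(b)$ equals
\begin{equation*}
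\mathbb{E}\Biggl[\tilde{g}(\bm{X}_C)\prod_{(i,a)\in E\setminus E_C}\frac{\delta(X_i,X^a_i)}{b_i(X_i)}\Biggr].
\end{equation*}
Expand as in~\eqref{eq:main}, and note that $\mathbb{E}[\tilde{g}(\bm{X}_C)u(\bm{X}_C)]=\langle gu\rangle_{b_C}$ for every function $u$.
\end{IEEEproof}

\section{Loop calculus for graph coloring on a cycle}\label{sec:color}
As an example with hard constraints, consider the proper $q$-colorings of a cycle of length $n$, where $q\ge2$.
Here $h_i=1$ and $f_a(x,z)=1-\delta(x,z)$.
Let $b_i$ be uniform on $\mathcal{X}$ and $b_a$ uniform on $\mathcal{S}_a$.
The logarithms in~\eqref{eq:deriv} are then constant, so $b$ is stationary, and $\ZB(b)=(q-1)^n$.
The only generalized loops are $\varnothing$ and $E$.

Use on every edge one statistic whose components have mean zero and are orthonormal under the uniform distribution.
By Corollary~\ref{cor:weight}, a variable node whose edges carry $y$ and $y'$ contributes $\delta(y,y')$, and a factor node contributes $-\delta(y,y')/(q-1)$.
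Therefore $\mathcal{K}_G(E)=(q-1)(1-q)^{-n}$, and~\eqref{eq:LC} becomes
\begin{equation*}
Z(G)=(q-1)^n+(-1)^n(q-1)
\end{equation*}
which is the chromatic polynomial of the cycle.

\appendix[Relationship with the earlier expansions]
Conditioning~\eqref{eq:free} on the values $X^a_i=v_{i,a}$ gives
\begin{align*}
\mathcal{K}_G(E')&=\sum_{\bm{v}\in\mathcal{X}^E}\prod_{a\in F}b_a\bigl((v_{i,a})_{i\in\partial a}\bigr)\\
&\quad\cdot\prod_{i\in V}\Biggl\langle\prod_{a:(i,a)\in E'}\frac{\delta(X_i,v_{i,a})-b_i(v_{i,a})}{b_i(v_{i,a})}\Biggr\rangle_{b_i}.
\end{align*}
This is the weight of Xiao and Zhou~\cite{xiao}, written for a finite alphabet in the form used in~\cite[Appendix B]{mori}.
The agreement of the two expansions, proved in~\cite[Appendix C]{mori}, thus needs no separate argument.

The holographic transformations of~\cite{tower}, \cite{mori} use on each edge a pair of real matrices with $\sum_{y\in\mathcal{X}}\phi(x,y)\hat{\phi}(y,z)=\delta(x,z)$ and $\phi(x,0)\hat{\phi}(0,x)=b_i(x)$.
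Dividing the first relation by $\phi(x,0)\hat{\phi}(0,z)$ gives a decomposition of the form~\eqref{eq:any} below, with $p=b_i$.
The next lemma therefore recovers Mori's observation that the sufficient statistics account for all these transformations.

\begin{lemma}
Let $p$ be a positive distribution on $\mathcal{X}$, and suppose that real functions $\alpha_y,\beta_y$ satisfy
\begin{equation}
\frac{\delta(x,z)}{p(x)}=1+\sum_{y\in\mathcal{X}^*}\alpha_y(x)\beta_y(z)
\label{eq:any}
\end{equation}
for all $x,z\in\mathcal{X}$.
Then $\bm{t}:=(\beta_y)_{y\in\mathcal{X}^*}$ is a sufficient statistic, for which $\alpha_y=\partial\log p/\partial\eta_y$ and $\beta_y=\partial\log p/\partial\theta_y$.
\end{lemma}
\begin{IEEEproof}
The left-hand side of~\eqref{eq:any} is a matrix of rank $q$, so both $(1,(\alpha_y)_y)$ and $(1,(\beta_y)_y)$ are bases of $\mathbb{R}^{\mathcal{X}}$.
Comparison with the first equation of~\eqref{eq:basis} gives $c_0=p(x)$ and $c_y=p(x)\alpha_y(x)$, which is the claim for $\alpha_y$.
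The second equation of~\eqref{eq:basis} now reads $\sum_y\eta_y\alpha_y(x)=0$ for all $x$.
Hence $\bm{\eta}=0$, and the claim for $\beta_y$ follows from~\eqref{eq:score}.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{yedidia}
J.~S. Yedidia, W.~T. Freeman, and Y.~Weiss, ``Constructing free-energy approximations and generalized belief propagation algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, pp. 2282--2312, 2005.

\bibitem{cc}
M.~Chertkov and V.~Y. Chernyak, ``Loop calculus in statistical physics and information science,'' \emph{Phys. Rev. E}, vol.~73, 065102, 2006.

\bibitem{tower}
V.~Y. Chernyak and M.~Chertkov, ``Loop calculus and belief propagation for $q$-ary alphabet: Loop tower,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007, arXiv:cs/0701086.

\bibitem{mori}
R.~Mori, ``Loop calculus for non-binary alphabets using concepts from information geometry,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015, arXiv:1309.6550.

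\bibitem{moritanaka}
R.~Mori and T.~Tanaka, ``New generalizations of the Bethe approximation via asymptotic expansion,'' 2012, arXiv:1210.2592.

\bibitem{morigpt}
R.~Mori, ``Holographic transformation, belief propagation and loop calculus for generalized probabilistic theories,'' 2015, arXiv:1501.04183.

\bibitem{cao}
M.~X. Cao, ``Factor graphs for quantum information processing,'' Ph.D. thesis, arXiv:2203.12413.

\bibitem{forney}
G.~D. Forney, Jr. and P.~O. Vontobel, ``Partition functions of normal factor graphs,'' 2011, arXiv:1102.0316.

\bibitem{sudderth}
E.~B. Sudderth, M.~J. Wainwright, and A.~S. Willsky, ``Loop series and Bethe variational bounds in attractive graphical models,'' in \emph{Advances in Neural Information Processing Systems 20}, 2007, pp. 1425--1432.

\bibitem{wf09}
Y.~Watanabe and K.~Fukumizu, ``Graph polynomials and approximation of partition functions with loopy belief propagation,'' 2009, arXiv:0903.4527.

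\bibitem{wjw}
M.~J. Wainwright, T.~S. Jaakkola, and A.~S. Willsky, ``Tree-based reparameterization framework for analysis of sum-product and related algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, pp. 1120--1146, 2003.

\bibitem{xiao}
J.-Q. Xiao and H.~Zhou, ``Partition function loop series for a general graphical model: Free energy corrections and message-passing equations,'' \emph{J. Phys. A}, vol.~44, 425001, 2011, arXiv:1104.3631.

\bibitem{evenbly}
G.~Evenbly, N.~Pancotti, A.~Milsted, J.~Gray, and G.~K.-L. Chan, ``Loop series expansions for tensor networks,'' 2024, arXiv:2409.03108.

\bibitem{midha}
S.~Midha and Y.~F. Zhang, ``Beyond belief propagation: Cluster-corrected tensor network contraction with exponential convergence,'' 2025, arXiv:2510.02290.

\bibitem{wf11}
Y.~Watanabe and K.~Fukumizu, ``Loopy belief propagation, Bethe free energy and graph zeta function,'' 2011, arXiv:1103.0605.

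\bibitem{hampel}
F.~R. Hampel, ``The influence curve and its role in robust estimation,'' \emph{J. Amer. Statist. Assoc.}, vol.~69, no.~346, pp. 383--393, 1974.

\bibitem{amari}
S.~Amari and H.~Nagaoka, \emph{Methods of Information Geometry}. American Mathematical Society and Oxford University Press, 2000.
\end{thebibliography}

\end{document}
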